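\documentclass[preprint,amsmath,amssymb]{revtex4}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\br}{\mathbf r}
\newcommand{\bp}{\mathbf p}
\newcommand{\bk}{\mathbf k}
\newcommand{\ba}{\mathbf a}
\newcommand{\bq}{\mathbf q}
\newcommand{\be}{\mathbf e}
\newcommand{\bv}{\mathbf v}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\Li}{\operatorname{Li}}

\begin{document}

\title{Two-fluid moment of inertia of a trapped interacting Bose gas from the many-body Hamiltonian}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The moment of inertia of a harmonically trapped Bose gas is derived from the many-body Hamiltonian, without a mean-field ansatz. The particle number tends to infinity at fixed normalized temperature $T/T_0$ and fixed interaction parameter $\eta$. The pair potential is of Kac type, with a range much shorter than the cloud and much longer than the thermal wavelength. We prove that, in a window of slow rotation extending up to $(\hbar/m)(R_x^{-2}+R_y^{-2})$, the thermal cloud contributes its rigid value and the Thomas-Fermi condensate contributes its irrotational value. The ratio $\Theta/\Theta_{rig}$ is obtained by quadratures for every temperature, interaction strength and trap anisotropy.
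\end{abstract}

\maketitle

\section{Introduction}

A superfluid in a slowly rotating trap carries less angular momentum than a rigid body of the same shape. The ratio of the moment of inertia $\Theta$ to its rigid value $\Theta_{rig}$ therefore measures superfluidity. Stringari \cite{stringari} showed that in the ideal Bose gas $\Theta$ is the sum of a rigid thermal part and an irrotational condensate part, and argued that this remains true with interactions. Giorgini et al.\ \cite{gps} evaluated $\Theta$ in the Hartree-Fock and Popov approximations. They found that large clouds are governed by $T/T_0$ and by $\eta$, the ratio of the zero-temperature chemical potential to the ideal transition temperature $k_BT_0$. Zambelli and Stringari \cite{zambelli} related $\Theta$ to the quadrupole response, and Nikuni \cite{nikuni} recovered the two-fluid formula from kinetic theory. Hassan et al.\ \cite{hassan} proposed a closed expression for $\Theta/\Theta_{rig}$ in terms of $T/T_0$ and $\eta$, starting from Hartree-Fock {\it in situ} radii. All these finite-temperature calculations for the interacting gas rest on a mean-field description whose error is not controlled.

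The rigorous literature treats other regimes. Lieb et al.\ \cite{lsy} proved superfluidity of the ground state in the Gross-Pitaevskii limit. Deuchert et al.\ \cite{dsy} treated the nonrotating trapped gas in that limit at positive temperature, where $\eta\to0$. The closest work is that of Deuchert and Seiringer \cite{ds}. They justified Hartree theory for the nonrotating gas in a semiclassical mean-field limit, with an error $O(N^{1/3})$ in a free energy of order $N$. Their potential is so weak that the condensate shrinks to a point on the scale of the cloud. Moreover, $N^{1/3}$ is the order of the entire rotational energy in the vortex-free range. Bae and Seok \cite{bae} found extended condensates in a semiclassical functional with Coulomb forces, taking that functional as the starting point.

In this work we prove the two-fluid formula for the exact Gibbs state at fixed $T/T_0$ and fixed $\eta$. The condensate and the thermal cloud then have comparable sizes, and $\Theta/\Theta_{rig}$ differs from one by a finite amount. To our knowledge no many-body derivation was available in this regime. The interaction has a slowly shrinking range, as in the Kac limit \cite{lieb}. The method is to bound the grand potential from both sides with an error smaller than the rotational energy. This requires two new estimates: a count of the lowest levels of the Hartree operator, and a proof that its ground state has no fine structure inside the condensate.

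Section II defines the model, proves these estimates and obtains the {\it in situ} radii. Section III derives the moment of inertia and its dependence on temperature and interaction. Section IV concludes.

\section{{\it In situ} densities and radii}

Let $V=\frac m2(\omega_x^2x^2+\omega_y^2y^2+\omega_z^2z^2)$, $\omega_g=(\omega_x\omega_y\omega_z)^{1/3}$ and $k_BT_0=\hbar\omega_g(N/\zeta(3))^{1/3}$. We use units with $m=\omega_g=k_B=T_0=1$. Then $T=1/\beta$ is the normalized temperature, and $\hbar=(\zeta(3)/N)^{1/3}$ is the small parameter. The grand-canonical Hamiltonian in the rotating frame is
\begin{equation}
H_\Omega=\sum_i\Big[\frac{\bp_i^2}{2}+V(\br_i)-\mu-\Omega L_i\Big]+\frac{\hbar^3}{2}\sum_{i,j}w_\ell(\br_i-\br_j),
\label{H}
\end{equation}
where $L=\ba\cdot\bp$, $\ba=(-y,x,0)$, $w_\ell(\br)=\ell^{-3}w(\br/\ell)$ and $\ell=\hbar^b$. The terms $i=j$ only shift $\mu$ by a vanishing amount. We assume that $w\ge0$ is an even Schwartz function with
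\begin{equation}
\hat w>0,\qquad |\partial^\alpha\hat w(\bk)|\le C_\alpha(1+|\bk|)^{|\alpha|}\,\hat w(\bk)\quad\text{for all }\alpha .
\label{w}
\end{equation}
A Gaussian is an example. The coupling constant is related to the usual interaction parameter by
\begin{equation}
g=\int w=\frac{16\sqrt2\,\pi}{15\,\zeta(3)}\,\eta^{5/2}.
\end{equation}
We let $\hbar\to0$ with $T>0$, $\mu$, $w$, the trap and $0<b\le b_0$ fixed. Here $b_0$ is a small absolute constant. The object of study is
\[
\cG(\Omega)=-\hbar^3T\ln\operatorname{Tr}e^{-\beta H_\Omega}.
\]

We write $\tr=\hbar^3\operatorname{Tr}$ for one-particle traces. The density of a one-particle operator is $\hbar^3$ times the diagonal of its kernel. The notation $A\lesssim B$ means $A\le CB$ with $C$ independent of $\hbar$. The notation $A\lessapprox B$, or $A=O^*(B)$, allows an extra factor $\ell^{-c}$ with an absolute constant $c$. Finitely many such $c$ occur, and $b_0$ is chosen so that $\ell^{-c}\le\hbar^{-1/1000}$ for all of them.

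Three standard inequalities are used \cite{simon}. The first is the Golden-Thompson bound $\tr e^{-t(\bp^2/2+Y)}\le(2\pi t)^{-3/2}\int e^{-tY}$. The second is the Peierls bound $\tr F(h)\ge(2\pi)^{-3}\int F(\langle\xi,h\xi\rangle)\,d\br\,d\bp$ for convex $F$, where $\xi=\xi_{\br,\bp}$ are Gaussian coherent states of width $\sqrt\hbar$. The third is the diamagnetic inequality: a vector potential neither increases $\tr e^{-th}$ nor lowers the bottom of the spectrum.

The limiting densities are defined as follows. Put $n_B(E)=(e^{\beta E}-1)^{-1}$ and
\[
P(W)=T\Big(\frac T{2\pi}\Big)^{3/2}\Li_{5/2}(e^{-\beta W}),\quad n(W)=-P'(W),\quad n_c=n(0),\quad\mu_0=\mu-gn_c .
\]
At each point the equations
\begin{equation}
W_\infty=V-\mu+g\rho_\infty\ge0,\quad\rho_\infty=\rho_T+\rho_0,\quad\rho_T=n(W_\infty),\quad\rho_0\ge0,\quad\rho_0W_\infty=0
\label{limit}
\end{equation}
have a unique solution, and $\rho_0=(\mu_0-V)_+/g$. We call $\rho_0$ the condensate density and $\rho_T$ the thermal density. The analysis of the gas at rest takes five steps.

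(i) {\it The Hartree operator.}
Let $D(\sigma,\sigma')=\int\sigma\,(w_\ell*\sigma')$, which is a positive form, and let $\hat\rho=\hbar^3\sum_i\delta_{\br_i}$. As in Ref.~\cite{ds}, the inequality $D(\hat\rho-\sigma,\hat\rho-\sigma)\ge0$ gives, for any $\sigma$,
\begin{equation}
\cG(\Omega)\ge\Phi_\Omega(\sigma):=T\tr\ln\big(1-e^{-\beta(\bp^2/2+V-\mu+w_\ell*\sigma-\Omega L)}\big)-\tfrac12D(\sigma,\sigma).
\label{dual}
\end{equation}
We set $\Phi_\Omega=-\infty$ unless the operator in the exponent is strictly positive.

The functional $\Phi_0$ attains its maximum $\cG_H$ on the Hilbert space defined by $D$. Indeed $\Phi_0\le-D/2$, and weak convergence of $\sigma$ implies bounded, locally uniform convergence of $w_\ell*\sigma$, hence convergence of the eigenvalues. The Euler-Lagrange equation reads
\[
h=\tfrac12\bp^2+W>0,\qquad W=V-\mu+U,\qquad U=w_\ell*\rho\ge0,
\]
where $\rho$ is the density of $\gamma=n_B(h)$. With $\cS(\gamma)=\tr[(1+\gamma)\ln(1+\gamma)-\gamma\ln\gamma]$ we have
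\[
\cG_H=\tr h\gamma-T\cS(\gamma)-\tfrac12D(\rho,\rho).
\]
Denote by $E_0$ and $\phi>0$ the lowest eigenvalue and eigenfunction of $h$.

(ii) {\it The semiclassical limit.}
On functions $Y\ge\mu-V$ define
\[
\Phi_\infty(Y)=-\int\big[P(V-\mu+Y)+Y^2/2g\big].
\]
By Eq.~(\ref{limit}) and concavity, $\Phi_\infty(Y)\le\Phi_\infty(g\rho_\infty)-\|Y-g\rho_\infty\|_2^2/2g$.

Insert in $\Phi_0$ the function $\rho_\infty$ plus a small smooth bump that is positive on $\{V\le\mu\}$. The resulting potential is nonnegative for small $\hbar$, and Golden-Thompson gives $\liminf\cG_H\ge\Phi_\infty(g\rho_\infty)$. In particular $D(\rho,\rho)\lesssim1$. Since $0<\hat w\le g$, it follows that
\begin{equation}
\|U\|_2^2\le gD(\rho,\rho)\lesssim1,\qquad\|\partial^\alpha U\|_\infty\lesssim\ell^{-3/2-|\alpha|}.
\label{smooth}
\end{equation}
The first bound controls the mass of $\rho$ in any fixed ball. Together with $\int(V-\mu)\rho\le\tr h\gamma\lesssim1$, it gives $\int(1+\br^2)\rho\lesssim1$.

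Testing $h>0$ with a symmetric bump function shows that
\begin{equation}
W(\br)\ge-C\hbar\sqrt K\quad\text{if }|\nabla^2W|\le K\text{ within distance }(\hbar^2/K)^{1/4}\text{ of }\br .
\label{uncert}
\end{equation}
Hence $W\ge(V-\mu)_+-M_0$ with $M_0=\hbar\ell^{-4}$, and $|\langle\xi,h\xi\rangle-\bp^2/2-W|\le M_0$. The Peierls bound now gives $\cG_H\le\Phi_\infty(U+W_-)+o(1)$, where the negative part $W_-$ tends to zero in $L^2$. Therefore
\begin{equation}
\cG_H\to\Phi_\infty(g\rho_\infty),\qquad U\to g\rho_\infty\ \text{ in }L^2,\qquad\rho\rightharpoonup\rho_\infty .
\label{conv}
\end{equation}
The symbol $\rightharpoonup$ denotes convergence against smooth functions of compact support.

Let $Y$ be smooth with bounded second derivatives. For fixed $t>0$ and small real $\tau$, the same two inequalities give
\begin{equation}
\tr e^{-t(h+\tau Y)}\to(2\pi t)^{-3/2}\int e^{-t(W_\infty+\tau Y)}.
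\label{heatlim}
\end{equation}
The left side is convex in $\tau$. Its derivative at $\tau=0$, and its difference quotients with vanishing step, therefore converge to the derivative of the right side.

Equation (\ref{smooth}) has one more consequence. On a cube of side $3\lambda$, with $\lambda=\ell^2$, the function $W$ and its first two derivatives agree up to $O(\hbar^{10})$ with a Taylor polynomial $\tilde W$ of fixed degree, depending on $b$. Polynomials of fixed degree form a finite-dimensional space, so
\begin{equation}
|W(\br)|+|\nabla^2W(\br)|\lessapprox\int_{|\br'-\br|<\lambda}|W|+\hbar^{10}.
\label{poly}
\end{equation}

(iii) {\it The number of low levels.}
Let $\cN(E)$ be the number of eigenvalues of $h$ not exceeding $E$. We claim that
\begin{equation}
\hbar^3\cN(E)\lessapprox E^{3/2}\qquad\text{for }\delta\le E\le1,\qquad\delta:=\hbar^{7/5}.
\label{count}
\end{equation}
For $E\ge M_0$ this follows from Golden-Thompson. Below $M_0$ the negative part of $W$ matters, and the positivity of $h$ has to be used, in the spirit of Ref.~\cite{fefferman}.

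Restrict $h$ to a cube of side $s$ with Dirichlet conditions. For any fixed $C_1$, the number of its eigenvalues below $C_1\hbar^2/s^2$ is bounded by a constant in each of two cases:

(a) $s\le\lambda$ and $W\le C\hbar^2/s^2$ on the cube;

(b) $s\le d_1:=\hbar^{2/5}\ell$.

In case (a), the polynomial $2C\hbar^2/s^2-\tilde W$ is nonnegative on the cube. Because $h>0$, its average against the square of a fixed, rescaled bump function is $\lesssim\hbar^2/s^2$. Equivalence of norms gives $|W|\lesssim\hbar^2/s^2$, and the claim follows.

In case (b), enclose the cube in one of side $2s$ whose edges follow the principal axes of $\nabla^2W$ at its center. By Eq.~(\ref{smooth}), $W$ is quadratic there up to $O(\hbar^2/s^2)$. The quadratic problem separates, and its lowest eigenvalue is at least $-C\hbar^2/s^2$. It thus suffices to bound, in one dimension, the number of levels within $C\hbar^2/s^2$ of the lowest one.

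For a quadratic potential the ground state $\varphi$ has at most two inflection points, so it is monotone on each of at most four intervals. Refine these into at most $j+3$ intervals $I$ of length at most $2s/j$. If $u$ vanishes at the end of $I$ where $\varphi$ is largest, then
\[
\int_I\varphi^2u^2\le|I|^2\int_I\varphi^2u'^2 .
\]
The excitation energy of $\varphi u$ is $\frac12\hbar^2\int\varphi^2u'^2$. Hence at most $j+3$ levels have excitation energy below $\hbar^2j^2/8s^2$, which proves case (b).

Now let $\delta\le E\le M_0$ and $d=\hbar/\sqrt E\le\hbar^{3/10}$. By the IMS localization formula, $\cN(E)$ is at most the sum, over overlapping cubes of side $d$, of the numbers of Dirichlet eigenvalues below $E'=CE$. Only cubes in a fixed ball contribute. If $d\le d_1$, case (b) gives $\cN(E)\lesssim d^{-3}$.

If $d>d_1$, a cube that does not meet the surface $\tilde W=2E'$ either contributes nothing or falls under case (a). For the other cubes we use Wongkew's theorem \cite{wongkew}. It states that, in a ball of radius $\lambda$, the points within distance $d\le\lambda$ of the zero set of a nonzero polynomial occupy a volume at most $Cd\lambda^2$, where $C$ depends only on the degree. So only $O^*(d^{-2})$ cubes meet the surface. A second localization at scale $d_1$ and case (b) bound the contribution of each by $C(d/d_1)^3$. Altogether
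\[
\cN(E)\lessapprox d^{-3}+d\,d_1^{-3}\lessapprox d^{-3},
\]
which is Eq.~(\ref{count}).

Put $Z(t)=\tr e^{-th}$ and $J=\lceil T/\delta\rceil$. Golden-Thompson gives $Z(t)\lesssim t^{-3/2}$ for $1\lesssim t\lesssim1/M_0$. Equation (\ref{count}) gives $Z(t)\lessapprox t^{-3/2}$ up to $t\lesssim1/\delta$. Thus
\begin{equation}
Z(J\beta/3)\lessapprox\hbar^{21/10},\qquad\sum_{J_0<j\le J}Z(j\beta/3)\lesssim J_0^{-1/2}+o(1).
\label{tails}
\end{equation}

We split $\gamma$ at the energy $\delta$. Let $\gamma'=\gamma\,1(h>\delta)$, let $\rho'$ be its density, and let $R=(\rho-\rho')^{1/2}$. The spectral theorem gives
\begin{equation}
\Big|\gamma'-\sum_{j\le J}e^{-j\beta h}\Big|\lesssim\delta^{-1}e^{-h/\delta},
\label{cut}
\end{equation}
and the right side has trace $O^*(\delta^{1/2})$. Combining this with Eqs.~(\ref{conv}), (\ref{heatlim}) and (\ref{tails}), we obtain
\begin{equation}
\rho'\rightharpoonup\rho_T,\qquad R^2\rightharpoonup\rho_0 .
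\label{split}
\end{equation}
Equation (\ref{count}) also yields
\begin{equation}
\tr\gamma'^2\lessapprox\delta^{-1/2},\qquad\langle R,hR\rangle\le\tr h(\gamma-\gamma')\le T\hbar^3\cN(\delta)\lessapprox\hbar^{21/10}.
\label{low}
\end{equation}
Here we used that the square root of the density of an operator has no more kinetic energy than the operator itself \cite{hoffmann}.

(iv) {\it Many-body trial states.}
Let $B$ be a self-adjoint operator of finite rank with purely imaginary kernel and $-\gamma'\le B\le\gamma'$. Let $S$ be a real function with $|\nabla S|\lesssim\hbar$. Take the quasi-free state with covariance $\tilde\gamma=\gamma'+B$ and displace it by the coherent amplitude $\psi=\hbar^{-3/2}Re^{iS/\hbar}$. The diagonal of $B$ vanishes, so this state has exactly the density $\rho$.

By Wick's theorem, the variance of the Fourier component $\hat\rho_\bk$ is at most
\[
\hbar^6\Big[\operatorname{Tr}(\tilde\gamma+\tilde\gamma^2)+\|\psi\|^2+\sum_\pm\langle e^{\pm i\bk\cdot\br}\psi,\tilde\gamma\,e^{\pm i\bk\cdot\br}\psi\rangle\Big].
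\]
We have $\tilde\gamma\le2\gamma'\le2Th/\delta^2$. By Eq.~(\ref{low}) the variance is therefore
\[
\lessapprox\hbar^3\big[\delta^{-1/2}+\delta^{-2}\hbar^2(1+\bk^2)\big]\lesssim\hbar^{11/5}(1+\bk^2).
\]
Integration against $\hat w(\ell\bk)$ gives $\langle D(\hat\rho,\hat\rho)\rangle=D(\rho,\rho)+O^*(\hbar^{11/5})$.

Since $\tr\gamma\lesssim1$, we have $E_0\gtrsim\hbar^3$. The levels below $\delta$ thus contribute $O(\hbar^3\cN(\delta)|\ln\hbar|)$ to $\cG_H$. Reality of $h$ gives $\tr hB=\tr L\gamma'=0$. The Gibbs variational principle now yields
\begin{align}
\cG(\Omega)\le{}&\cG_H+T\big[\cS(\gamma')-\cS(\gamma'+B)\big]-\Omega\tr LB\nonumber\\
&+\int R^2\big(\tfrac12|\nabla S|^2-\Omega\,\ba\cdot\nabla S\big)+O^*(\hbar^{21/10}).
\label{trial}
\end{align}
Taking $B=S=0$ and using Eq.~(\ref{dual}), we find
\begin{equation}
0\le\cG(0)-\cG_H\lessapprox\hbar^{21/10}.
\label{rest}
\end{equation}

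(v) {\it The condensate wave function.}
Forces of finite range can modulate a condensate and thereby change its moment of inertia \cite{abj}. Weak convergence does not exclude this. We show that if $\mu_0>0$, there is a constant $c_\hbar$ such that
\begin{equation}
\phi^2=c_\hbar\,\rho_0\,(1+o(1))\quad\text{uniformly on }\Lambda_\tau=\{V\le\mu_0-\tau\}
\label{profile}
\end{equation}
for each $0<\tau<\mu_0$. The proof uses two auxiliary estimates.

The first is a local form of the positivity of $D$. Let $\sigma_\ell=(\mu-V)/g+O(\ell^2)$ be the quadratic polynomial with $w_\ell*\sigma_\ell=\mu-V$. Then $W=w_\ell*(\rho-\sigma_\ell)$. For $\br_0\in\Lambda_\tau$ put
\[
\chi(\br)=\prod_{i=1}^3\big[1+(r_i-r_{0i})^2/\ell\big]^{-k}.
\]
The fixed integer $k$ is taken so large that $\chi\lesssim\hbar^{100}(1+|\br|)^{-100}$ outside any fixed neighborhood of $\br_0$. That exterior region is then negligible in the integrals below. Also $|\partial^\alpha\chi|\lesssim\ell^{-|\alpha|/2}\chi$ and $\chi(\br+\br')\lesssim(1+|\br'|/\sqrt\ell)^{6k}\chi(\br)$. We claim
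\begin{equation}
\int\chi^2W(\rho-\sigma_\ell)\ge-\hbar^9 .
\label{pos}
\end{equation}

Set $F=\chi(\rho-\sigma_\ell)$ and $c_\alpha=\chi\,\partial^\alpha(1/\chi)/\alpha!$. The Taylor expansion of the polynomial $1/\chi$ turns the left side of Eq.~(\ref{pos}) into the finite sum
\[
D(F,F)+\sum_{\alpha\ne0}\iint(c_\alpha F)(\br)\,(\br'-\br)^\alpha w_\ell(\br-\br')\,F(\br')\,d\br\,d\br' .
\]
Let $\bar w=\hat w+\hbar^{10}(1+\bk^2)^{-2}$ and $\|F\|_*^2=(2\pi)^{-3}\int\bar w(\ell\bk)|\hat F|^2$. Use Eq.~(\ref{w}) for $|\bk|\le\ell^{-1/4}$ and the rapid decay of $\hat w$ and its derivatives elsewhere. This gives $|\partial^\alpha\hat w|\lesssim\ell^{-|\alpha|/4}\bar w$ and $|\nabla\bar w|\lesssim\ell^{-1/4}\bar w$. Multiplication by $e^{i\bk\cdot\br}$ therefore has $*$-norm at most $\exp(C\ell^{3/4}|\bk|)$.

The function $\ell^{|\alpha|/2}c_\alpha$ is a product of bounded rational functions of $(r_i-r_{0i})/\sqrt\ell$ with poles at $\pm i$. Its Fourier transform is a finite measure that decays exponentially on the scale $\ell^{-1/2}$. Hence $\|c_\alpha F\|_*\lesssim\ell^{-|\alpha|/2}\|F\|_*$, and the sum over $\alpha\neq0$ is $O(\ell^{1/4}\|F\|_*^2)$. Finally $\|F\|_*^2\le D(F,F)+C\hbar^{10}\ell^{-3}$, because $\|F\|_1\lesssim1$. This proves Eq.~(\ref{pos}).

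The second estimate concerns the heat kernel. Suppose that $-M\le W\le M'$ on a ball of fixed radius about $\br$, that $1\lesssim t\lesssim\hbar^{-2+1/100}$, and that $tM\lesssim1$. Then, up to $O(\hbar^\infty)$,
\begin{equation}
(2\pi t)^{-3/2}e^{-tM'}\le\hbar^3e^{-th}(\br,\br)\le(2\pi t)^{-3/2}e^{tM}.
\label{heat}
\end{equation}
To see this, stop the Feynman-Kac path when it leaves the ball. The exit probability is at most $Ce^{-c/\hbar^2t}=O(\hbar^\infty)$, and the weight before the exit is at most $e^{tM}$. The kernel from the exit point back to $\br$ is $O(\hbar^{-3})$ at all times. This follows from $W\ge-M_0$ for times below one, and from $h>0$ for longer times.

We now show that $W$ is very small inside the condensate. Suppose that $W\ge-M$ on every $\Lambda_\tau$, where $M=\hbar^{2-s}$ and $1/100\le s\le3/2$. This holds initially with $M=M_0$. Split $\rho=\rho_<+\rho_>$, where $\rho_<$ is the density of $\sum_{j\le j_1}e^{-j\beta h}$ and $j_1=\lfloor c_1/M\rfloor$.

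An eigenfunction $u$ of $h$ with eigenvalue $E$ satisfies
\[
\int\chi^2Wu^2\le\langle\chi u,h\chi u\rangle=\int\big(E\chi^2+\tfrac12\hbar^2|\nabla\chi|^2\big)u^2 .
\]
Summing over the eigenfunctions gives $\int\chi^2W\rho_>\lesssim1/j_1+\hbar^2/\ell\lesssim M$. By Eq.~(\ref{pos}), $\int\chi^2W(\sigma_\ell-\rho_<)\lesssim M$.

Near $\br_0$ we have $\sigma_\ell=n_c+\rho_0+O(\ell^2)$, while Eq.~(\ref{heat}) gives $\rho_<\le n_ce^{\beta c_1}+o(1)$. For small $c_1$ the difference $\sigma_\ell-\rho_<$ lies there between two positive constants. Hence $\int\chi^2|W|\lesssim M$, and Eq.~(\ref{poly}) gives $|W|+|\nabla^2W|\lessapprox M$ on every $\Lambda_\tau$. Equation (\ref{uncert}) then improves the hypothesis from $s$ to $3s/5$. After finitely many steps we reach $s=1/100$, so that on every $\Lambda_\tau$
\begin{equation}
|W|\le\hbar^{2-1/50},\qquad\rho'=n_c+O(\hbar^{7/10}).
\label{flat}
\end{equation}
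The second relation follows from the first and from Eqs.~(\ref{cut}) and (\ref{heat}).

It remains to compare $\phi$ with the Thomas-Fermi profile. We use a localized version of the identity of Brezis and Oswald \cite{brezis}. Choose $f$ with $f^2=\sigma_\ell-n_c$ on $\Lambda_{\tau/4}$. Extend it to all space, bounded above and below by positive constants and with uniformly bounded derivatives. Put
\[
G=R^2-f^2,\qquad u=R/f,\qquad\bq=\nabla\ln(\phi/f),\qquad\be=\nabla R-R\,\nabla\phi/\phi .
\]
We have $\langle R,hR\rangle=E_0\|R\|_2^2+\frac12\hbar^2\|\be\|_2^2$, and $\|R\|_2\gtrsim1$ by Eq.~(\ref{split}). Equation (\ref{low}) gives
\[
E_0\lessapprox\hbar^{21/10},\qquad\|\be\|_2^2\lessapprox\hbar^{1/10}.
\]

The equation for $\phi$ reads $2(W-E_0)/\hbar^2=\Delta f/f+f^{-2}\nabla\cdot(f^2\bq)+\bq^2$. Multiply it by $\chi^2G$, integrate by parts, and use $\nabla u=u\bq+\be/f$. The result is
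\begin{align}
X:=\int\chi^2f^2(1+u^2)\,\bq^2={}&-\frac2{\hbar^2}\int\chi^2(W-E_0)G+\int\chi^2\frac{\Delta f}fG\nonumber\\
&-2\int\chi^2R\,\bq\cdot\be-2\int\chi G\,\bq\cdot\nabla\chi .
\label{X}
\end{align}
Near $\br_0$ we have $G=(\rho-\sigma_\ell)-(\rho'-n_c)$. By Eqs.~(\ref{pos}) and (\ref{flat}) and the bound on $E_0$, the first term on the right is at most $O^*(\hbar^{1/10})$.

Let $\mathcal A$ denote convolution with $w_\ell/g$. Equation (\ref{flat}) also gives $\mathcal AG=O(\hbar^{7/10})$ near $\br_0$. In the second term of Eq.~(\ref{X}), apply
\[
1=\mathcal A\sum_{i<j}(1-\mathcal A)^i+(1-\mathcal A)^j
\]
to $\chi^2\Delta f/f$. Each factor $1-\mathcal A$ gains $\ell^{1/2}$. For large fixed $j$ the second term is therefore $O(\hbar^{7/10})$.

The Schwarz inequality applied to the last two terms now gives
\begin{equation}
X\lesssim O^*(\hbar^{1/10})+\ell^{-1}\int\chi^2(u-1)^2 .
\label{X2}
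\end{equation}
For $\br$ near $\br_0$, consider the probability measure proportional to $w_\ell(\br-\br')f^2(\br')\,d\br'$. The $L^2$ norm of $u$ in this measure is $1+O(\hbar^{7/10})$, again by the bound on $\mathcal AG$. Since $u\ge0$, the triangle inequality gives
\[
(u(\br)-1)^2\lesssim\hbar^{7/5}+\int w_\ell(\br')\,|u(\br)-u(\br-\br')|^2d\br' .
\]
Consequently
\[
\int\chi^2(u-1)^2\lesssim\hbar^{7/5}+\ell^2\int\chi^2|\nabla u|^2\lesssim\hbar^{7/5}+\ell^2\big(X+\|\be\|_2^2\big).
\]
The term $\ell X$ that this produces in Eq.~(\ref{X2}) is absorbed on the left, and $X\lessapprox\hbar^{1/10}$.

Summing over $O(\ell^{-3/2})$ centers gives $\int_{\Lambda_\tau}\bq^2\lessapprox\hbar^{1/10}$. By Eq.~(\ref{flat}), the Harnack inequality and the interior gradient estimate \cite{gt} apply on balls of radius $\hbar^{1/100}$, and they give $|\bq|\lesssim\hbar^{-1/100}$. Thus $\int_{\Lambda_\tau}|\bq|^4\to0$. By Morrey's inequality the oscillation of $\ln(\phi/f)$ on $\Lambda_\tau$ tends to zero. This proves Eq.~(\ref{profile}).

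We can now read off the radii. By Eqs.~(\ref{conv}) and (\ref{rest}), $\cG(0)$ converges to $\Phi_\infty(g\rho_\infty)$ for all values of $\mu$ and $\omega_i^2$. It is concave in these parameters and the limit is differentiable, so the derivatives converge too. In the exact Gibbs state at rest,
\begin{equation}
\hbar^3\Big\langle\sum_i1\Big\rangle\to\int\rho_\infty,\qquad\hbar^3\Big\langle\sum_ix_i^2\Big\rangle\to\int x^2\rho_\infty=\frac2{3\omega_x^2}\int V\rho_\infty ,
\label{moments}
\end{equation}
and likewise for $y$ and $z$. We fix $\mu$ by $\int\rho_\infty=\zeta(3)$, so that the mean particle number is $N(1+o(1))$.

Put $\nu=\mu_0/T$ and $\kappa=8\eta^{5/2}\sqrt T/(15\sqrt\pi\,\zeta(3))$. By Eq.~(\ref{limit}), for $s>0$ the set $\{W_\infty<Ts\}$ is the ellipsoid $\{V<Ty(s)\}$, where
\[
y(s)=\big[\nu+s+\kappa\big(\zeta(3/2)-\Li_{3/2}(e^{-s})\big)\big]_+ .
\]
Integration over these ellipsoids gives $\int\rho_T=T^3I_{3/2}$ and $\int V\rho_T=\frac32T^4I_{5/2}$, with
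\begin{equation}
I_a=\frac1{\Gamma(a+1)}\int_0^\infty\Li_{1/2}(e^{-s})\,y(s)^a\,ds .
\label{I}
\end{equation}
Let $N_0=\hbar^{-3}\int\rho_0$. The normalization determines $\nu$ uniquely through
\begin{equation}
\frac{N_0}N=\Big(\frac{T\nu_+}\eta\Big)^{5/2}=1-\frac{T^3I_{3/2}}{\zeta(3)} .
\label{N0}
\end{equation}
Since $\int V\rho_0=\frac37\mu_0\int\rho_0$, the mean square {\it in situ} radius is
\begin{equation}
\langle x^2\rangle\to\frac1{\omega_x^2}\Big[\frac27\,\eta\Big(\frac{N_0}N\Big)^{7/5}+\frac{T^4I_{5/2}}{\zeta(3)}\Big].
\label{radius}
\end{equation}

\section{Moment of inertia}

The moment of inertia and its rigid value are defined by
\[
\Theta=\frac1\Omega\Big\langle\sum_iL_i\Big\rangle_\Omega=-\frac{\cG'(\Omega)}{\hbar^3\Omega},\qquad\Theta_{rig}=\Big\langle\sum_i(x_i^2+y_i^2)\Big\rangle_0 ,
\]
where $\langle\cdot\rangle_\Omega$ is the Gibbs state of $H_\Omega$. We let $\Omega$ depend on $\hbar$ within the window
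\begin{equation}
\liminf\frac{|\Omega|}{\hbar^{26/25}}>0,\qquad\limsup\frac{|\Omega|}{\Omega_*}<1,\qquad\Omega_*=\frac{\hbar(\omega_x^2+\omega_y^2)}{2\mu_0}.
\label{window}
\end{equation}
In ordinary units $\Omega_*=(\hbar/m)(R_x^{-2}+R_y^{-2})$, where $R_x$ and $R_y$ are the Thomas-Fermi radii of $\rho_0$. If $\mu_0\le0$, $\Omega_*$ may be any fixed multiple of $\hbar$. The first condition makes the error $O^*(\hbar^{21/10})$ negligible compared with $\Omega^2$.

We shall prove that, throughout this window,
\begin{equation}
\cG(\Omega)-\cG(0)=-\tfrac12\Omega^2\big(\Theta_\infty+o(1)\big),\qquad\Theta_\infty=\int\ba^2\rho_T+\epsilon^2\int\ba^2\rho_0 ,
\label{main}
\end{equation}
where $\ba^2=x^2+y^2$ and
\[
\epsilon=\frac{\omega_y^2-\omega_x^2}{\omega_y^2+\omega_x^2}.
\]
For $\mu_0>0$, $\epsilon$ is also the ratio of $\int(x^2-y^2)\rho_0$ to $\int\ba^2\rho_0$. The irrotational flow relative to the trap, in units of $\Omega$, is
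\begin{equation}
\bv=\nabla(\epsilon xy)-\ba=\frac2{\omega_x^2+\omega_y^2}(\partial_yV,-\partial_xV,0),\qquad\int\rho_0(\ba^2-\bv^2)=\epsilon^2\int\ba^2\rho_0 .
\label{flow}
\end{equation}

(i) {\it Upper bound.}
In Eq.~(\ref{trial}) take $S=\Omega\epsilon xy$, multiplied by a fixed smooth cutoff that equals one near the support of $\rho_0$. By Eqs.~(\ref{split}) and (\ref{flow}), the integral containing $S$ equals $-\frac12\Omega^2\epsilon^2\int\ba^2\rho_0+o(\Omega^2)$.

To rotate the thermal cloud, fix a small $\tau>0$. Let $E(\br,\bp)=\bp^2/2+W(\br)$ and $F=n_B(1+n_B)$, and define
\[
A=\beta F(E)\,\ba\cdot\bp\;1(\tau\le E\le1/\tau),\qquad\hat A=\int A\,|\xi\rangle\langle\xi|\,\frac{d\br\,d\bp}{(2\pi\hbar)^3}.
\]
Take $B=\Omega\,\Pi\hat A\Pi$ with $\Pi=1(\tau/2\le h\le2/\tau)$. The symbol $A$ is bounded and odd in $\bp$, and its support is bounded uniformly in $\hbar$. So $B$ is admissible for small $\hbar$.

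On the support of $A$, Eq.~(\ref{smooth}) gives $\|(h-E)\xi\|\lessapprox\hbar^{1/2}$. The spectral measure of $h$ in the state $\xi$ thus concentrates at $E$, and $(1-\Pi)\xi\to0$ in the form norm of $h+1$. Since $\pm L\lesssim h+1$,
\[
\Omega\tr LB=\Omega^2\int A\,\ba\cdot\bp\,\frac{d\br\,d\bp}{(2\pi)^3}+o(\Omega^2).
\]

The first variation of $\cS$ at $\gamma'$ in the direction $B$ is $\beta\tr hB=0$. The second variation at any $\tilde\gamma$ is $-\int_0^1\tr[B(\tilde\gamma+t)^{-1}]^2dt$. On the range of $\Pi$, $B$ changes $\gamma'$ by a relative amount $O(\Omega)$. Using $\tr(BY)^2\le\tr B^2Y^2$ for self-adjoint $Y$, and $\hat A^2\le\widehat{A^2}$, we obtain
\[
\cS(\gamma')-\cS(\gamma'+B)\le\frac{1+o(1)}2\tr\frac{B^2}{F(h)}\le\frac{\Omega^2}2\int\frac{A^2}{F(E)}\,\frac{d\br\,d\bp}{(2\pi)^3}+o(\Omega^2).
\]
The two thermal terms of Eq.~(\ref{trial}) together are therefore at most
\[
-\frac{\Omega^2}2\int_{\tau\le E\le1/\tau}\beta F(E)(\ba\cdot\bp)^2\,\frac{d\br\,d\bp}{(2\pi)^3}+o(\Omega^2).
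\]
Let $\hbar\to0$ using Eq.~(\ref{conv}), and then let $\tau\to0$. An integration by parts in $\bp$ turns the integral into $\int\ba^2\rho_T$. With Eq.~(\ref{rest}), this proves the upper bound in Eq.~(\ref{main}).

(ii) {\it Stability of the irrotational flow.}
Let $h_\Omega=\frac12(\bp-\Omega\ba)^2+W$, which is positive by the diamagnetic inequality. For $\mu_0>0$ we claim the stronger bound
\begin{equation}
h_\Omega\ge\tfrac12(1-o(1))\,\Omega^2\bv^2\,1_{\Lambda_\tau}.
\label{stab}
\end{equation}
We divide by the ground state and introduce a stream function, as in Refs.~\cite{lm,ajr}. For $\psi=\phi\,e^{i\Omega\epsilon xy/\hbar}u$,
\[
\langle\psi,h_\Omega\psi\rangle\ge\frac12\int_{\Lambda_\tau}\phi^2\,|(\bp+\Omega\bv)u|^2 .
\]
By Eq.~(\ref{profile}) we may replace $\phi^2$ by $c_\hbar\rho_0$, with a relative error $o(1)$. The function
\[
\Psi=\frac{(\mu_0-V)^2-\tau^2}{g(\omega_x^2+\omega_y^2)}
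\]
vanishes on the boundary of $\Lambda_\tau$. It satisfies $\rho_0\bv=(-\partial_y\Psi,\partial_x\Psi,0)$ and $0\le\Psi\le\hbar\rho_0/2\Omega_*$. Integrating the cross term by parts gives
\begin{align*}
\int_{\Lambda_\tau}\rho_0|(\bp+\Omega\bv)u|^2&=\int_{\Lambda_\tau}\big[\hbar^2\rho_0|\nabla u|^2-4\hbar\Omega\,\Psi\operatorname{Im}(\partial_x\bar u\,\partial_yu)+\Omega^2\rho_0\bv^2|u|^2\big]\\
&\ge\int_{\Lambda_\tau}\rho_0\Big[\hbar^2\Big(1-\frac{|\Omega|}{\Omega_*}\Big)|\nabla u|^2+\Omega^2\bv^2|u|^2\Big].
\end{align*}
The gradient term is nonnegative in the window (\ref{window}). Applying Eq.~(\ref{profile}) once more proves Eq.~(\ref{stab}).

(iii) {\it Lower bound.}
Let $0\le\theta\le1$ be smooth, supported in $\Lambda_\tau$ and equal to one on $\Lambda_{2\tau}$. If $\mu_0\le0$, take $\theta=0$. Choose a smooth function $Q$ of compact support with
\[
Q=\tau+\tfrac12\ba^2-\tfrac12\theta\,\bv^2\quad\text{on a ball containing }\{V\le\mu+1\}.
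\]
Put $Y=Q-\ba^2/2$, and use $\sigma=\rho+\Omega^2Q/g$ in Eq.~(\ref{dual}). The one-particle operator becomes $\tilde h=h_\Omega+\Omega^2(Y+o(1))$, where the $o(1)$ is uniform in space. By Eq.~(\ref{conv}),
\begin{equation}
\tfrac12D(\sigma,\sigma)=\tfrac12D(\rho,\rho)+\Omega^2\int Q\rho_\infty+o(\Omega^2).
\label{Dshift}
\end{equation}

For large $C$ we have $Y+C(V-\mu)_+\ge\tau-\theta\bv^2/2$ everywhere. Also $h_\Omega\ge(V-\mu)_+-M_0$. Together with Eq.~(\ref{stab}), these give
\[
\tilde h\ge(1-C\Omega^2)\,h_\Omega+\Omega^2\big(\tau-\tfrac12\theta\bv^2-o(1)\big)\ge\tfrac12\tau\Omega^2 .
\]
We may therefore expand $-\tr\ln(1-e^{-\beta\tilde h})=\sum_jj^{-1}\tr e^{-j\beta\tilde h}$. We compare this with $\sum_jj^{-1}Z(j\beta)$ in three ranges of $j$. In each term the diamagnetic inequality allows us to replace $h_\Omega$ by $h$.

For $j\le J_0$ with $J_0$ fixed, and $t=j\beta$, the remark after Eq.~(\ref{heatlim}) gives
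\[
\tr e^{-t\tilde h}\le Z(t)-t\,\Omega^2(2\pi t)^{-3/2}\int Ye^{-tW_\infty}+o(\Omega^2).
\]

For $J_0<j\le J$ we use $Y\ge-C(h+1)$ and $J\Omega^2\to0$. Comparison of eigenvalues gives $\tr e^{-t\tilde h}\le Z(t)+Ct\,\Omega^2Z(t/3)$. By Eq.~(\ref{tails}) the total excess from this range is at most $C\Omega^2(J_0^{-1/2}+o(1))$.

For $j>J$, the lower bound on $\tilde h$ and Eq.~(\ref{tails}) give
\[
\tr e^{-j\beta\tilde h}\le e^{-(j-J)\beta\tau\Omega^2/2}\tr e^{-J\beta\tilde h}\lessapprox\hbar^{21/10}\,e^{-(j-J)\beta\tau\Omega^2/2}.
\]
The sum with weights $1/j$ is $O^*(\hbar^{21/10}|\ln\hbar|)=o(\Omega^2)$.

Let $\hbar\to0$ and then $J_0\to\infty$. With Eq.~(\ref{Dshift}) we arrive at
\[
\liminf\frac{\cG(\Omega)-\cG_H}{\Omega^2}\ge\int Y\rho_T-\int Q\rho_\infty=-\frac12\int\ba^2\rho_T-\int Q\rho_0 .
\]
As $\tau\to0$, the right side tends to $-\Theta_\infty/2$ by Eq.~(\ref{flow}). Together with Eq.~(\ref{rest}), this completes the proof of Eq.~(\ref{main}).

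The function $\cG$ is concave in $\Omega$, and the window is preserved when $\Omega$ is multiplied by $1\pm\tau$ with small $\tau$. Thus $\cG'(\Omega)$ lies between two difference quotients to which Eq.~(\ref{main}) applies. Letting $\tau\to0$ gives $\hbar^3\Theta\to\Theta_\infty$.

Equations (\ref{moments}) and (\ref{radius}) now give the main result. {\it For every potential obeying Eq.~(\ref{w}), every $0<b\le b_0$, every $T>0$ and $\eta>0$, every harmonic trap, and every $\Omega$ in the window (\ref{window}),}
\begin{equation}
\lim_{N\to\infty}\frac\Theta{\Theta_{rig}}=\frac{2\epsilon^2\eta\,(N_0/N)^{7/5}+7\,T^4I_{5/2}/\zeta(3)}{2\eta\,(N_0/N)^{7/5}+7\,T^4I_{5/2}/\zeta(3)},
\label{ratio}
\end{equation}
{\it where $I_a$ and $N_0/N$ are given by Eqs.~(\ref{I}) and (\ref{N0}).}

The ratio lies strictly between $\epsilon^2$ and one below the temperature $T_c(\eta)<1$ at which $\nu=0$. This temperature is unique, because $T^3I_{3/2}$ at $\nu=0$ increases with $T$. The ratio equals one for $T\ge T_c$, and it tends to $\epsilon^2$ as $T\to0$.

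For small $\eta$ at fixed $T<1$, we have $\nu=O(\eta)$, $I_{3/2}=\zeta(3)+O(\eta)$ and $I_{5/2}=\zeta(4)+O(\eta)$. Equation (\ref{ratio}) then becomes
\begin{equation}
1-\frac\Theta{\Theta_{rig}}=(1-\epsilon^2)\,\frac{2\zeta(3)}{7\zeta(4)}\,\frac{\eta\,(1-T^3)^{7/5}}{T^4}+O(\eta^2).
\label{small}
\end{equation}
The coefficient $2/7$ agrees with Stringari's Hartree-Fock estimate for contact forces \cite{stringari}. The expression of Ref.~\cite{hassan}, expanded to the same order, has $1/3$ in place of $2/7$. It also has the ideal-gas deformation $(\omega_y-\omega_x)/(\omega_y+\omega_x)$ in place of $\epsilon$. In a weakly deformed trap this makes its zero-temperature moment of inertia four times smaller than the value found here.

\section{Conclusion}

For the Hamiltonian (\ref{H}), the rigid rotation of the thermal cloud and the irrotational flow of the condensate follow from the exact Gibbs state. The resulting ratio (\ref{ratio}) holds at all temperatures and to all orders in $\eta$. The derivation also gives the explicit rotation frequency $\Omega_*$ below which the two-fluid response is guaranteed. We do not claim that $\Omega_*$ is optimal.

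The result has two limits. First, the range of the force is much longer than the thermal wavelength, so exchange does not contribute to Eq.~(\ref{limit}). The proof does not cover contact forces, for which the terms of higher order in Eq.~(\ref{small}) should differ. Second, $\Omega$ may be any fixed fraction of $\Omega_*$, or smaller by a factor down to $N^{-1/75}$, but it is not sent to zero before $N\to\infty$. Treating that order of limits would require control of the angular momentum fluctuations beyond what Eq.~(\ref{main}) provides.

\end{document}
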